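\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\CP{{\mathbb{CP}}}
\newcommand\ok{{\mathcal O}}
\newcommand\Lie{{\mathcal L}}
\newcommand\na{\nabla}
\newcommand\vp{\varphi}
\newcommand\1{{\bf 1}}
\newcommand\lin{^{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title{\bf Geodesics and normal forms\\ in almost complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kruglikov's normal form for the 1-jet of an almost
complex structure along a pseudoholomorphic submanifold. The normalizing
diffeomorphism is the exponential map of a minimal connection, and the formula
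is read off from the difference of two connections. The normal form of
pseudoholomorphic vector bundles follows by rescaling. We also determine when
the model structure can be taken linear, and correct the accompanying
criterion for equivalence of 1-jets.\footnote{MSC numbers: 53C15, 32Q60;
53B05, 58A20.}
\end{abstract}

\section*{Introduction}

This paper is concerned with the first order behavior of an almost complex
structure $J$ on a manifold $M$ near a {\it pseudoholomorphic\/} (PH)
submanifold $L$, that is, one with $J(TL)=TL$. Kruglikov's normal form
(\cite{K2}, Theorem~20) says that, up to a diffeomorphism and terms of second
order along $L$,
$$
J=J_0+J_0N_J(r,A\,\cdot).
$$
Here $N_J$ is the Nijenhuis tensor, $r$ is the radial field, $A$ equals
$\frac12$ on tangent and $\frac14$ on normal vectors, and the structure $J_0$
is normally integrable. If $L$ is a curve, $J_0$ is complex.

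The argument in \cite{K2} builds two almost complex structures on the normal
bundle and relates them through a theory of PH vector bundles. It then solves
for the 2-jet of a diffeomorphism in order to get an equivalence criterion, and
checks this criterion by computing the Nijenhuis tensors of two auxiliary
structures.

Our proof, which occupies \S\ref{sec1} and \S\ref{sec2}, needs none of these
steps. From a minimal connection we write down $J_0$ together with a connection
that preserves it. In exponential coordinates the two connections agree in the
directions of $L$ and have the same normal geodesics. So their difference is
determined by the torsion, and this gives the formula. The normal bundle
structures and the normal form of PH vector bundles (\cite{K2}, Theorems 15
and~17) come out as consequences in \S\ref{sec3}.

Two statements of \cite{K2} call for care. The normal form theorem asks for a
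normally integrable structure $J_0$ in a neighborhood of $L$, and this is what
we prove. The argument given there also makes $J_0$ a vector bundle structure.
We show in \S\ref{sec4} that this is possible exactly when a certain tensor
$\beta$ vanishes, and that it is impossible for a conic in $\CP^2$. The same
tensor is missing from the equivalence criterion (\cite{K2}, Theorem~19), for
which we give a counterexample and a corrected version.

When $L$ is a point, it is well known that $N_J$ is a complete invariant of
the 1-jet, see \cite{K1} and \cite{Br}. Higher jets at a point were normalized
by Pali \cite{P}, and adapted coordinates along a small PH-disk were given by
Sukhov and Tumanov \cite{ST}. For the rescaling limit along a PH-curve see also
\S3 of Doan and Walpuski \cite{DW}.

Our tools are classical. The exponential map of a minimal connection appears
already in \cite{K2}, where it serves to define a normal bundle structure. The
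form $\Theta$ of \S\ref{sec1} comes from Cartan's affine connection
(\cite{KN}, Ch.~III, \S3). The computation in \S\ref{sec2} extends to
submanifolds the familiar fact that, at the center of normal coordinates, the
Christoffel symbols are half the torsion.

Appendix~\ref{app} contains proofs of the two standard facts about almost
complex connections that we use. No result of \cite{K2} is assumed.

\section{Almost complex model of a neighborhood}\label{sec1}

All objects are smooth, and submanifolds are embedded. Our convention is
$$
N_J(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y].
$$
This tensor is skew-symmetric and $J$-antilinear in each argument. If a
connection preserves $J$, then its torsion $T$ satisfies
\begin{equation}\label{NT}
N_J(X,Y)=T(X,Y)+JT(JX,Y)+JT(X,JY)-T(JX,JY).
\end{equation}
There is always a {\it minimal\/} connection, one with $\na J=0$ and
$T=\frac14N_J$ (see appendix~\ref{app} for both facts). We fix any such $\na$.

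Let $L\subset M$ be a PH-submanifold and let $\pi:F\to L$ be any $J$-invariant
complement to $TL$ in $TM|_L$. Along the zero section we have
$TF|_L=TL\oplus F=TM|_L$. Identify a neighborhood $\ok_L\subset M$ of $L$ with
a neighborhood of the zero section of $F$, by any diffeomorphism that is the
identity on $L$ and on $TM|_L$. We shrink $\ok_L$ whenever necessary. Vectors
tangent to the fibers of $\pi$ are called vertical, and $r$ is the vertical
field whose value at $v\in F_x$ is $v$.

\begin{dfn}\label{ni}
An almost complex structure $J_0$ on $\ok_L$ is {\it normally integrable\/} if
it restricts to a constant complex structure on each fiber, and
$N_{J_0}(w,\cdot)=0$ for every vertical vector $w$ at every point of $\ok_L$.
\end{dfn}

For vector bundle structures this is Definition~2 of \cite{K2}. It also implies
the condition $N_{J_0}(TL,TM|_L)\subset TL$, which goes by the same name in
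Theorem~5 of \cite{K2}.

Pull back the bundle $TM|_L$ to $\ok_L$ by $\pi$, together with its complex
structure and its connection. Denote the last two by $\bar J$ and $\bar\na$.
Regarding $r$ as a section of $\pi^*F\subset\pi^*(TM|_L)$, put
$$
\Theta:T\ok_L\to\pi^*(TM|_L),\qquad \Theta(\xi)=\pi_*\xi+\bar\na_\xi r.
$$
The connection $\bar\na$ is trivial along the fibers, so $\Theta(w)=w$ for
vertical $w$. Since $r$ vanishes on $L$, also $\Theta(X)=X$ for $X\in TL$. Thus
$\Theta=\1$ along $L$, and $\Theta$ is invertible near $L$. Define
\begin{equation}\label{model}
J_0=\Theta^{-1}\bar J\,\Theta,\qquad
\na^0_\xi\eta=\Theta^{-1}\bar\na_\xi(\Theta\eta).
\end{equation}
Then $J_0^2=-\1$, $\na^0J_0=0$, and $J_0=J$ along $L$.

\begin{prop}\label{pmodel}
The connection $\na^0$ has the following properties:
\begin{enumerate}
\item $\na^0_X=\na_X$ for $X\in TL$.
\item The rays $t\mapsto tv$, $v\in F$, are geodesics of $\na^0$.
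\item Its torsion satisfies $T^0(w,\cdot)=0$ for every vertical vector $w$.
\end{enumerate}
The structure $J_0$ is normally integrable. It is complex if $\dim_\C L\le1$.
\end{prop}

\begin{proof}
Property 1 holds because $\Theta=\1$ along $L$. Property 2 holds because
$\Theta$ sends the velocity of the ray to the constant vector $v$. For
property~3, let $R$ be the curvature of $\na$. By the definitions of torsion
and curvature,
$$
\Theta\,T^0(\xi,\eta)=(d^{\bar\na}\Theta)(\xi,\eta)
=T(\pi_*\xi,\pi_*\eta)+R(\pi_*\xi,\pi_*\eta)\,r,
$$
and the right side vanishes if $\xi$ is vertical.

On the fiber $F_x$ the structure $J_0$ is the constant structure $J|_{F_x}$. In
particular $J_0w$ is vertical whenever $w$ is. So property~3 and formula
(\ref{NT}) for $\na^0$ give $N_{J_0}(w,\cdot)=0$.

If $\dim_\C L\le1$, each tangent space of $\ok_L$ is spanned by vertical
vectors and a pair $\xi,J_0\xi$. As $N_{J_0}(\xi,J_0\xi)=0$, we get
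$N_{J_0}\equiv0$. By the Newlander--Nirenberg theorem \cite{NN}, a smooth
structure with zero Nijenhuis tensor is complex.
\end{proof}

\section{Normal form of the 1-jet}\label{sec2}

Two tensor fields are equal $\bmod\ \mu_L^2$ if they have the same 1-jet at
every point of $L$. We call a diffeomorphism $\vp$ between neighborhoods of $L$
{\it admissible\/} if $\vp|_L=\mathrm{Id}$ and $d\vp=\1$ along $L$.

Let $A$ be a field of endomorphisms which, along $L$, is $\frac12$ on $TL$ and
$\frac14$ on $F$. Since $r$ vanishes on $L$, only the values of $A$ and $N_J$
along $L$ matter in the next formula.

\begin{theorem}\label{main}
Let $L$ be a PH-submanifold of $(M,J)$. There are a normally integrable almost
complex structure $J_0$ on $\ok_L$, equal to $J$ along $L$, and an admissible
diffeomorphism $\vp$ such that
\begin{equation}\label{NF}
\vp^*J=J_0+J_0N_J(r,A\,\cdot)\mod\mu_L^2.
\end{equation}
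If $L$ is a curve or a point, then $J_0$ is complex.
\end{theorem}

\begin{proof}
Take $J_0$ from (\ref{model}), and let $\vp(v)=\exp^\na(v)$ for $v\in F$. This
map is the identity on $L$ and has $d\vp=\1$ along $L$, so it is admissible.
Replace $J$ and $\na$ by their pullbacks under $\vp$. This changes neither the
values of $J$ and $N_J$ along $L$ nor the connection on $TM|_L$. The rays
$t\mapsto tv$ are now geodesics of $\na$.

Consider the tensor $B(\xi,\eta)=\na_\xi\eta-\na^0_\xi\eta$ at a point
$x\in L$. For $X\in T_xL$, $v\in F_x$ and $Y\in T_xM$, the three properties in
Proposition~\ref{pmodel} give, in order,
$$
B(X,Y)=0,\qquad B(v,v)=0,\qquad B(v,Y)-B(Y,v)=\tfrac14N_J(v,Y).
$$
The first and third identities yield $B(v,Y)=\frac14N_J(v,Y)$ for $Y\in T_xL$.
The second makes $B$ skew-symmetric on $F_x$, so the third yields
$B(v,Y)=\frac18N_J(v,Y)$ for $Y\in F_x$. Altogether
$$
B(v,\cdot)=\tfrac12N_J(v,A\,\cdot).
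$$
This operator anticommutes with $J$. Since $\na J=0$ and $\na^0J_0=0$, we obtain
$$
\na^0_v(J-J_0)=\na^0_vJ=JB(v,\cdot)-B(v,J\,\cdot)=2JB(v,\cdot)
=JN_J(v,A\,\cdot).
$$
The field $J_0N_J(r,A\,\cdot)$ has the same derivative, because $r(x)=0$ and
$\na^0_vr=v$. So $J-J_0$ and $J_0N_J(r,A\,\cdot)$ both vanish on $L$ and have
equal derivatives in the directions of $F$. This is (\ref{NF}).
\end{proof}

\begin{rk}
If $\ok_L$ is identified with a part of $F$ by $\exp^\na$ from the start, then
$\vp$ is the identity map of $\ok_L$.
\end{rk}

This completes the proof of the normal form. The remaining sections derive the
related statements of \cite{K2} from it.

\section{Normal bundles and PH vector bundles}\label{sec3}

Take a vector bundle over an almost complex manifold, with a complex structure
in the fibers and a real linear connection. The connection splits each tangent
space of the total space into a horizontal and a vertical part, and both parts
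are complex vector spaces. The direct sum of the two structures is called a
{\it PH vector bundle structure\/} (\cite{K2}, Definition~1). It is invariant
under the dilatations $R_t:v\mapsto tv$, $t>0$, and it makes the projection
pseudoholomorphic.

For a section $s$ of $F$ and $X\in TL$, write
$$
\na_Xs=\sigma_sX+D_Xs\in TL\oplus F.
$$
Then $D$ is a connection on $F$, and $\sigma_v\in\mathrm{End}(T_xL)$ depends
linearly on $v\in F_x$. In the splitting $T_vF=T_xL\oplus F_x$ given by $D$ we
have $\Theta=(\1+\sigma_v)\oplus\1$, whence
\begin{equation}\label{J0}
J_0=(\1+\sigma_v)^{-1}J(\1+\sigma_v)\ \oplus\ J.
\end{equation}
Let $\hat J=J\oplus J$ be the PH vector bundle structure defined by $D$ on
$F\simeq N_LM=TM|_L/TL$. When $L$ is totally geodesic, this is the definition
of the structure NB-I in \cite{K2}. The structure NB-II is defined there as
$\check J=\lim_{t\to0}R_t^*J$. We write $N_J^\perp$ for the $F$-component of
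$N_J$ along $L$.

\begin{theorem}\label{NB}
The limit $\check J$ exists. The structures $\hat J$ and $\check J$ on $N_LM$
depend only on $(M,J,L)$. The structure $\hat J$ is normally integrable, and
\begin{equation}\label{III}
\check J=\hat J+\tfrac12\hat JN_J^\perp(r,\pi_*\,\cdot).
\end{equation}
\end{theorem}

\begin{proof}
Use coordinates $(x,y)$ on $F$, with $y$ linear on the fibers. For a field of
endomorphisms $K$ we have
$$
(R_t^*K)(x,y)=
\begin{pmatrix}K_{11}&tK_{12}\\ t^{-1}K_{21}&K_{22}\end{pmatrix}(x,ty).
$$
If $K$ preserves $TL$, then $K_{21}(x,0)=0$, so $R_t^*K$ has a limit $K\lin$ in
$C^\infty_{\mathrm{loc}}$ as $t\to0$. If $K$ vanishes along $L$, all that
survives in the limit is the part of $K_{21}$ linear in $y$.

Suppose that a diffeomorphism $\chi=(f,g)$ induces the identity on $L$ and on
$N_LM$. Then $R_t^{-1}\chi R_t=(f(x,ty),\,g(x,ty)/t)$ tends to the identity in
$C^\infty_{\mathrm{loc}}$, and therefore
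\begin{equation}\label{inv}
(\chi^*K)\lin=K\lin.
\end{equation}
So $\check J=J\lin$ is independent of $F$ and of the tubular neighborhood, and
it equals $(\vp^*J)\lin$.

By (\ref{J0}), $J_0\lin=\hat J$. Passing to the limit in (\ref{NF}) now gives
(\ref{III}). The last term of (\ref{III}) involves no choices, because
$N_J(TL,TL)\subset TL$, so $\hat J$ involves none either. Finally, $\hat J$ is
the limit of the normally integrable structures $R_t^*J_0$, and so it is
normally integrable.
\end{proof}

\begin{cor}\label{bundle}
Let $J$ be a PH vector bundle structure on $E\to L$, and let $\hat J$ be the
normally integrable structure NB-I of the zero section. Then, everywhere on $E$,
$$
J=\hat J+\tfrac12\hat JN_J(r,\cdot).
$$
\end{cor}

\begin{proof}
Take $M=F=E$. The fields $J$ and $K=N_J(r,\cdot)$ are invariant under
dilatations. Hence $J=\check J$ and $K=K\lin=N_J^\perp(r,\pi_*\,\cdot)$. Now
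apply (\ref{III}).
\end{proof}

\section{Splitting obstruction and equivalence of 1-jets}\label{sec4}

The difference between $J_0$ and $\hat J$ is measured by the tensor
$$
\beta:F\otimes TL\to TL,\qquad \beta(v,X)=J\sigma_vX-\sigma_vJX.
$$
Indeed, expanding (\ref{J0}) in $v$ turns (\ref{NF}) into
\begin{equation}\label{NF2}
\vp^*J=\hat J+\beta(r,\pi_*\,\cdot)+\hat JN_J(r,A\,\cdot)\mod\mu_L^2.
\end{equation}

Let us describe $\beta$ without a connection. For vector fields $s$ and $X$,
with $X$ tangent to $L$, consider along $L$ the Lie derivative
$(\Lie_sJ)X=[s,JX]-J[s,X]$. It depends only on $s|_L$ and on the 1-jet of $J$
along $L$. Hence it does not change when $J$ is pulled back by an admissible
diffeomorphism.

Take for $s$ a section of $F$, extended by translations along the fibers. Its
flow preserves $\pi$, so $\pi_*(\Lie_sI)=0$ for every PH vector bundle
structure $I$ on $F$. Applying $\pi_*\Lie_s$ to (\ref{NF2}), we get along $L$
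\begin{equation}\label{beta}
\pi_*(\Lie_sJ)X=\beta(s,X)+\tfrac12\pi_*JN_J(s,X).
\end{equation}
Thus $\beta$ is determined by $F$ and the 1-jet of $J$, and it is invariant
under admissible diffeomorphisms.

\begin{prop}\label{linear}
The structure $J_0$ in Theorem~\ref{main} can be chosen to be a PH vector
bundle structure on $F$ if and only if $\beta=0$. In that case the structure
{\rm(\ref{model})} is $\hat J$.
\end{prop}

\begin{proof}
If $\beta=0$, then $\sigma_v$ commutes with $J$, and (\ref{J0}) gives
$J_0=\hat J$. Conversely, let (\ref{NF}) hold for some admissible $\vp$ and
some PH vector bundle structure $J_0$. Applying $\pi_*\Lie_s$ to it, we get
(\ref{beta}) without the term $\beta$. So $\beta=0$.
\end{proof}

If $J$ is integrable, then $(\Lie_sJ)X=2J\,\bar\partial_Xs$. In this case
$\beta=0$ means that $F$ is a holomorphic subbundle of $TM|_L$.

\begin{ex}
Let $L\subset\CP^2$ be a smooth conic. A holomorphic complement to $TL$ would
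give a nonzero holomorphic map $T\CP^2|_L\to TL\simeq\ok(1)|_L$. By the Euler
sequence such maps correspond to linear forms vanishing on $L$, and there are
none. (This is a special case of a theorem of Van de Ven \cite{V}.) So
$\beta\ne0$ for every $F$, and Theorem~\ref{main} would be false if $J_0$ were
required to be a vector bundle structure.
\end{ex}

\begin{theorem}\label{equiv}
Let $L$ be a PH-submanifold for two structures $J_1$ and $J_2$ that agree along
$L$. Fix a common complement $F$. There is an admissible $\vp$ with
$\vp^*J_1=J_2\bmod\mu_L^2$ if and only if
$$
N_{J_1}=N_{J_2}\ \text{ along }L,\qquad \check J_1=\check J_2,\qquad
\beta_1=\beta_2.
$$
\end{theorem}

\begin{proof}
The three objects depend only on the 1-jet along $L$ and are invariant under
admissible diffeomorphisms. So the conditions are necessary. If they hold, then
$\hat J_1=\hat J_2$ by (\ref{III}), and the right sides of (\ref{NF2}) for
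$J_1$ and $J_2$ have the same 1-jet. Thus
$\vp_1^*J_1=\vp_2^*J_2\bmod\mu_L^2$, and we take $\vp=\vp_1\circ\vp_2^{-1}$.
\end{proof}

Theorem~19 of \cite{K2} asserts this without the condition $\beta_1=\beta_2$.
The condition cannot be dropped, even locally.

\begin{ex}
Let $J_1$ be the standard structure on $\C^2$ with coordinates $(z,w)$. Let
$L=\{w=0\}$, and let $F$ be the $w$-direction. Near $L$ put
$$
J_2=\chi^*J_1,\qquad \chi(z,w)=(z+\bar zw,\,w).
$$
Along $L$ the map $d\chi$ is complex linear, so $J_1=J_2$ there. Both Nijenhuis
tensors vanish, and $\check J_1=\check J_2$ by (\ref{inv}). But $d\chi$ sends
the section $s=(0,1)$ to $(\bar z,1)$. Hence (\ref{beta}) gives
$\beta_2(s,X)=2i\bar X$, whereas $\beta_1=0$.
\end{ex}

The discrepancy goes back to Lemma~8 of \cite{K2}. Equality of the structures
$\check J$ controls only the normal component of the derivative of
$(J_1-J_2)X$, $X\in TL$, and not its tangential component.

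\appendix
\section{Minimal connections}\label{app}

The following lemma is due to Lichnerowicz \cite{L}, see also \cite{KN},
Ch.~IX, \S3. We include the short proof, as given in appendix~A of \cite{K2}.

\begin{lem}
Formula {\rm(\ref{NT})} holds for every connection that preserves $J$. Every
almost complex manifold has a minimal connection.
\end{lem}

\begin{proof}
Substitute $[X,Y]=\na_XY-\na_YX-T(X,Y)$ in the definition of $N_J$. Since
$\na J=0$, the eight terms containing $\na$ cancel in pairs, which leaves
(\ref{NT}).

For any connection $\na''$, the connection
$\na'_XY=\frac12(\na''_XY-J\na''_X(JY))$ preserves $J$. Split its torsion as
$T^{++}+T^{+-}+T^{-+}+T^{--}$, where the signs record linearity or
antilinearity in the two arguments. Formula (\ref{NT}) says that
$T^{--}=\frac14N_J$. Skew-symmetry of the torsion gives
$$
T^{++}(Y,X)=-T^{++}(X,Y),\qquad T^{-+}(Y,X)=-T^{+-}(X,Y).
$$
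The tensor $C=\frac12T^{++}+T^{-+}$ is complex linear in its second argument,
so $\na_XY=\na'_XY-C(X,Y)$ preserves $J$. As
$C(X,Y)-C(Y,X)=(T^{++}+T^{+-}+T^{-+})(X,Y)$, the torsion of $\na$ is $T^{--}$.
\end{proof}

\begin{thebibliography}{DW}

\bibitem[Br]{Br} R.\,L.~Bryant, {\it Remarks on the geometry of almost complex
6-manifolds}, Asian J. Math. {\bf 10} (2006), 561--606.

\bibitem[DW]{DW} A.~Doan, T.~Walpuski, {\it Castelnuovo's bound and rigidity in
almost complex geometry}, arXiv:1809.04731.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, {\it Foundations of differential
geometry}, vols.~I, II, Interscience (1963, 1969).

\bibitem[K1]{K1} B.\,S.~Kruglikov, {\it Nijenhuis tensors and obstructions to
constructing pseudoholomorphic mappings}, Mat. Zametki {\bf 63} (1998),
541--561; arXiv:dg-ga/9611004.

\bibitem[K2]{K2} B.\,S.~Kruglikov, {\it Tangent and normal bundles in almost
complex geometry}, arXiv:math/0304165. All statements and numbers cited here
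refer to the arXiv text.

\bibitem[L]{L} A.~Lichnerowicz, {\it Th\'eorie globale des connexions et des
groupes d'holonomie}, Cremonese, Roma (1955).

\bibitem[NN]{NN} A.~Newlander, L.~Nirenberg, {\it Complex analytic coordinates
in almost complex manifolds}, Ann. of Math. {\bf 65} (1957), 391--404.

\bibitem[P]{P} N.~Pali, {\it Chern connections and Chern curvature of the
tangent bundle of almost complex manifolds}, arXiv:math/0402028.

\bibitem[ST]{ST} A.~Sukhov, A.~Tumanov, {\it Filling real hypersurfaces by
pseudoholomorphic discs}, arXiv:0710.3175.

\bibitem[V]{V} A.~Van de Ven, {\it A property of algebraic varieties in complex
projective spaces}, Colloque de G\'eom\'etrie Diff\'erentielle Globale
(Bruxelles, 1958), Louvain (1959), 151--152.

\end{thebibliography}

\end{document}
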